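\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A locally constrained anisotropic curvature flow]{A short proof of convergence for a fully nonlinear locally constrained anisotropic curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_F\subset\R^{n+1}$ be a smooth Wulff shape. Wei and Xiong proved that the flow
\[
\pt_tX=(1-E_k^{1/k}\sigma_F)\nu_F
\]
deforms every smooth, closed, strictly convex hypersurface enclosing the origin to a multiple of $\Sigma_F$, smoothly and exponentially. We give a short proof using the Euclidean support function on the round sphere. By the Cauchy--Binet formula, the anisotropy contributes only a bounded error to the Laplacian of $\log E_k$. The curvature estimate then follows from the maximum principle for a test function that is linear in the support function. Exponential convergence follows from the Harnack inequality.
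\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth, closed, strictly convex hypersurface $\Sigma_F\subset\R^{n+1}$ enclosing the origin, with support function $F\in C^\infty(\SS^n)$. It is called the Wulff shape. Here \emph{strictly convex} means that all principal curvatures are positive. If $M$ is a closed hypersurface with position vector $X$ and outward unit normal $\nu$, its anisotropic normal $\nu_F$ is the point of $\Sigma_F$ with outward normal $\nu$, and its anisotropic support function is $\sigma_F=\langle X,\nu\rangle/F(\nu)$. The eigenvalues $\kappa_1,\dots,\kappa_n$ of $d\nu_F$ are the anisotropic principal curvatures, and
\[
E_k(\kappa)=\binom nk^{-1}\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}.
\]

We study the flow
\begin{equation}\label{flow}
\frac{\pt}{\pt t}X=\bigl(1-E_k^{1/k}(\kappa)\,\sigma_F\bigr)\nu_F .
\end{equation}
For $k=1$ it is due to Guan and Li \cite{GL15} in the isotropic case and to Wei and Xiong \cite{WX1} in general. For $2\le k\le n$, Wei and Xiong \cite{WX} introduced \eqref{flow}, proved the following theorem, and deduced a family of Alexandrov--Fenchel inequalities from it.

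\begin{thm}\label{thm-main}
Let $n\ge2$ and $1\le k\le n$. Let $M_0\subset\R^{n+1}$ be a smooth, closed, strictly convex hypersurface enclosing the origin. Then \eqref{flow} has a unique smooth solution $M_t$, $t\in[0,\infty)$, starting from $M_0$. Each $M_t$ is strictly convex, and $M_t$ converges smoothly and exponentially to $\bar r\Sigma_F$ for some $\bar r>0$. More precisely, there is $\delta>0$ such that the support functions $u(\cdot,t)$ of $M_t$ satisfy
\begin{equation}\label{decay}
\|u(\cdot,t)-\bar rF\|_{C^m(\SS^n)}\le C_me^{-\delta t}\qquad\text{for all }m\ge0,\ t\ge0 .
\end{equation}
\end{thm}

The main difficulty is to bound the principal radii from above. In \cite{WX} this is done in the anisotropic metric of Andrews \cite{And01} and Xia \cite{Xia13}. The argument uses a Simons identity with extra terms from the anisotropy, a test function built from the largest radius, the support function and its gradient, and a case distinction based on a lemma of Guan, Shi and Sui \cite{GSS}. The same scheme appears in later work on volume preserving flows \cite{ALWX}. Convergence is then obtained in \cite{WX} from the monotonicity of mixed volumes, the classification of umbilical hypersurfaces, and a linearization combined with interpolation inequalities.

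Our proof needs none of these tools. On the round sphere, put $A=\nabla^2u+ug$ and $B=\nabla^2F+Fg$. The $\kappa_i$ are the eigenvalues of $A^{-1}B$, and \eqref{flow} becomes a scalar equation for $u$. There are two main steps. First, Lemma \ref{lem-key} shows that $\log E_k(A^{-1}B)$ is convex in $A$ and the base point jointly, up to an error \emph{independent of $A$}. The radii can therefore be estimated as in the isotropic case, with the test function $\Delta u+nu-\beta u$ for a constant $\beta$. Second, $u/F$ solves a linear parabolic equation with no zeroth order term, so its oscillation decays exponentially.

Several ingredients have precedents. Guan and Guan \cite{GG} estimated the sum of the principal radii for the isotropic equation of prescribed $k$th mean curvature, and Guan and Li \cite{GL18} treated an isotropic locally constrained flow through its support function. Lemma \ref{lem-key} is an infinitesimal two-matrix relative of the geodesic log-convexity of $E_k$ proved by Mariet and Sra \cite{MS}; related convexity properties are used in K\"ahler geometry by Fang, Lai and Ma \cite{FLM}. The upper bound for $E_k$, and the use of the support function as an auxiliary term, follow \cite{WX}. Deducing exponential convergence from a Harnack inequality is a standard device, used for instance by Cao \cite{Cao}. Our contribution is the observation that Lemma \ref{lem-key} removes the anisotropy from the curvature estimate, and the short proof that results.

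In \S\ref{sec:pre} we prove the matrix inequality and state the classical results that we quote. The evolution equations are derived in \S\ref{sec:evl}, and the a priori estimates in \S\ref{sec:C01} and \S\ref{sec:C2}. Theorem \ref{thm-main} is proved in \S\ref{sec:conv}. Tensors are written in orthonormal frames, and repeated indices are summed.

\section{Preliminaries}\label{sec:pre}

\subsection{Support functions}
Let $g$ and $\nabla$ be the metric and connection of the unit sphere. For $u\in C^\infty(\SS^n)$, put
\[
A=A[u]=\nabla^2u+ug,\qquad h=\tr A=\Delta u+nu .
\]
By the Ricci identity, $\nabla A$ is totally symmetric. A second application gives
\begin{equation}\label{comm}
\Delta A_{ij}=\nabla_p\nabla_iA_{pj}
=\nabla_i\nabla_pA_{pj}+(n-1)A_{ij}-(hg_{ij}-A_{ij})
=\nabla_i\nabla_jh+nA_{ij}-hg_{ij}.
\end{equation}

Call $u$ \emph{admissible} if $u>0$ and $A[u]>0$. The admissible functions are exactly the support functions of smooth, closed, strictly convex hypersurfaces enclosing the origin. The inverse Gauss map of such a hypersurface is $Y(x)=u(x)x+\nabla u(x)$, and $dY=A$; see \cite[\S2.5]{Sch}. In particular $B:=A[F]>0$, and at the point with normal $x$ we have
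\[
\nu_F=Fx+\nabla F,\qquad \sigma_F=u/F,\qquad d\nu_F=BA^{-1}.
\]

\subsection{A matrix inequality}
For any positive definite symmetric matrices $A$ and $B$, let $\kappa$ denote the eigenvalues of $A^{-1}B$, and set
\[
\Psi(A,B)=E_k^{1/k}(\kappa),\qquad f=\log\Psi,\qquad
G^{ij}=-\frac{\pt f}{\pt A_{ij}},\qquad H^{ij}=\frac{\pt f}{\pt B_{ij}} .
\]
Thus $\binom nk\Psi^k$ is the sum of the principal $k\times k$ minors of $A^{-1}B$. The function $\Psi$ is smooth, and is unchanged under $(A,B)\mapsto(PAP^T,PBP^T)$ for invertible $P$.

The matrices $G$ and $H$ are positive definite. Indeed, by invariance we may assume that $A$ and $B$ are diagonal. Then $G$ and $H$ are diagonal, with positive entries because $\pt E_k/\pt\kappa_i>0$. By homogeneity,
\begin{equation}\label{euler}
G^{ij}A_{ij}=H^{ij}B_{ij}=1,\qquad \Psi(rB,B)=1/r\quad(r>0).
\end{equation}

\begin{lem}\label{lem-key}
Let $A(\theta)$ and $B(\theta)$ be smooth curves of positive definite matrices, and let $\Lambda\ge0$. Suppose that $-\Lambda B\le B'\le\Lambda B$ and $B''\ge-\Lambda B$ at $\theta=0$. Then, at $\theta=0$,
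\[
\frac{d^2}{d\theta^2}f\bigl(A(\theta),B(\theta)\bigr)\ge-G^{ij}A''_{ij}-\Lambda-\Lambda^2 .
\]
\end{lem}

\begin{proof}
Write $A,A',\dots$ for the values at $\theta=0$, and let $q(\theta)=f(A+\theta A',B+\theta B')$. By the chain rule, the left-hand side equals
\[
-G^{ij}A''_{ij}+H^{ij}B''_{ij}+q''(0).
\]
Since $H>0$, \eqref{euler} gives $H^{ij}B''_{ij}\ge-\Lambda$. It remains to show that $q''(0)\ge-\Lambda^2$.

Diagonalize $A'$ relative to $A$, and $B'$ relative to $B$. This gives invertible matrices $P,R$ with
\[
A+\theta A'=P\diag(1+\theta a_i)P^T,\qquad B+\theta B'=R\diag(1+\theta b_j)R^T,\qquad |b_j|\le\Lambda .
\]
With $S=P^{-1}R$, the matrix $(A+\theta A')^{-1}(B+\theta B')$ is conjugate to
\[
\diag(1+\theta a_i)^{-1}\,S\diag(1+\theta b_j)\,S^T .
\]
Expanding its principal minors by the Cauchy--Binet formula, we get
\[
\binom nk e^{kq(\theta)}=\sum_{|I|=|J|=k}(\det S_{IJ})^2\,
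\frac{\prod_{j\in J}(1+\theta b_j)}{\prod_{i\in I}(1+\theta a_i)},
\]
where $S_{IJ}$ is the submatrix with rows $I$ and columns $J$. For small $\theta$, write each nonzero summand as $e^{\ell_{IJ}(\theta)}$. Then
\[
\ell_{IJ}''(0)=\sum_{i\in I}a_i^2-\sum_{j\in J}b_j^2\ge-k\Lambda^2 .
\]
The weights $p_{IJ}=e^{\ell_{IJ}}/\sum e^{\ell_{IJ}}$ are positive and sum to $1$. Hence, at $\theta=0$, the Cauchy--Schwarz inequality gives
\[
kq''=\sum p_{IJ}\ell_{IJ}''+\sum p_{IJ}(\ell_{IJ}')^2-\Bigl(\sum p_{IJ}\ell_{IJ}'\Bigr)^2\ge-k\Lambda^2. \qedhere
\]
\end{proof}

\begin{corr}\label{cor-convex}
The functions $f$ and $\Psi$ are convex in $A$, and $G^{ij}B_{ij}\ge\Psi$.
\end{corr}

\begin{proof}
Lemma \ref{lem-key}, with $A(\theta)$ affine, $B(\theta)$ constant and $\Lambda=0$, shows that $f$ is convex in $A$. So is $\Psi=e^f$. By \eqref{euler}, $f(\cdot,B)$ takes the same value at $A$ and at $B/\Psi$, where $\Psi=\Psi(A,B)$. The tangent plane inequality at $A$ therefore gives
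\[
0\ge-G^{ij}(B_{ij}/\Psi-A_{ij})=1-G^{ij}B_{ij}/\Psi. \qedhere
\]
\end{proof}

\subsection{Parabolic theory}
Besides the weak maximum principle and the interior Schauder estimates \cite{Lie}, we quote three general results.

\smallskip
\noindent\textbf{(P1) Short time existence} \cite[\S2.5]{Ger}. A smooth scalar second order equation on a closed manifold, which is strictly parabolic at a smooth initial function, has a unique smooth solution for a short time.

\smallskip
\noindent\textbf{(P2) The Evans--Krylov estimate} \cite{Kry,Wang}. Let $v$ be a smooth solution of $v_t=\mathcal H(D^2v,y,t)$ in a cylinder, where $\mathcal H(N,y,t)$ is concave and uniformly elliptic in $N$ on the space of all symmetric matrices. Suppose that $|v|+|\mathcal H(0,y,t)|\le K$, and that $\mathcal H(N,\cdot,\cdot)$ has Lipschitz constant at most $K(1+|N|)$. Then $v$ is bounded in $C^{2+\alpha,1+\alpha/2}$ away from the parabolic boundary. The exponent $\alpha\in(0,1)$ and the bound depend only on $n$, $K$, the ellipticity constants and the domains.

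\smallskip
\noindent\textbf{(P3) Linear equations} \cite{KS,Lie}. Let $w$ be a smooth solution of $w_t=a^{ij}\nabla_i\nabla_jw+b^i\nabla_iw$ on $\SS^n\times[t,t+2]$, with $K^{-1}g\le(a^{ij})\le Kg$ and $|b|\le K$. If $w\ge0$, then the Harnack inequality
\[
\max w(\cdot,t+1)\le C(n,K)\min w(\cdot,t+2)
\]
holds. If the coefficients are smooth, then for $w$ of any sign
\[
\|w(\cdot,t+2)\|_{C^m}\le C_m\|w\|_{L^2(\SS^n\times[t,t+2])},
\]
where $C_m$ depends only on $n,m,K$ and bounds for the derivatives of the coefficients.

\section{Evolution equations}\label{sec:evl}

From now on $A=A[u]$ and $B=A[F]$, and $\Psi,f,G$ are evaluated at $(A,B)$ unless stated otherwise.

A smooth family of strictly convex embeddings can be written as $X=Y(\chi,t)$, where $\chi(\cdot,t)$ is the Gauss map and $Y=ux+\nabla u$. Then $\pt_tX=u_tx+\nabla u_t+A\,\pt_t\chi$ at $x=\chi$. Comparing normal and tangential parts with those of $(1-\Psi u/F)(Fx+\nabla F)$, we see that \eqref{flow} is equivalent to the pair of equations
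\begin{equation}\label{pde}
u_t=F-u\Psi
\end{equation}
and
\begin{equation}\label{ode}
\pt_t\chi=-FA^{-1}\nabla(u_t/F).
\end{equation}
Once $u$ is known, \eqref{ode} is an ordinary differential equation on $\SS^n$, which determines the diffeomorphisms $\chi(\cdot,t)$ for as long as $u$ is smooth and admissible. So it suffices to study \eqref{pde}.

The principal part of the linearization of \eqref{pde} is $\pt_t-L$, where
\[
L=u\Psi G^{ij}\nabla_i\nabla_j .
\]
This is strictly parabolic at admissible functions. By (P1), there is a unique smooth admissible solution $u$ on a maximal interval $[0,T)$, starting from the support function of $M_0$.

\begin{lem}
The function $s=u/F$ satisfies
\begin{equation}\label{evl-s}
s_t=a^{ij}\bigl(F\nabla_i\nabla_js+2\nabla_iF\,\nabla_js\bigr),\qquad
a^{ij}=s\int_0^1(\Psi G^{ij})\bigl(\theta A+(1-\theta)sB,\,B\bigr)\,d\theta,
\end{equation}
and $(a^{ij})$ is positive definite. Moreover,
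\begin{align}
(\pt_t-L)u&=F-2u\Psi+u^2\Psi\tr G,\label{evl-u}\\
\pt_tA_{ij}&=B_{ij}-\Psi A_{ij}-\nabla_iu\nabla_j\Psi-\nabla_ju\nabla_i\Psi-u\nabla_i\nabla_j\Psi,\label{evl-A}\\
(\pt_t-L)\Psi&=2\Psi G^{ij}\nabla_iu\nabla_j\Psi+\Psi\bigl(\Psi-G^{ij}B_{ij}\bigr).\label{evl-Psi}
\end{align}
\end{lem}

\begin{proof}
By \eqref{pde} and \eqref{euler},
\[
s_t=s\bigl(\Psi(sB,B)-\Psi(A,B)\bigr)=a^{ij}(A_{ij}-sB_{ij}).
\]
Since $A-sB=F\nabla^2s+\nabla F\otimes\nabla s+\nabla s\otimes\nabla F$, this is \eqref{evl-s}. The segment from $sB$ to $A$ consists of positive definite matrices, so $(a^{ij})>0$. Equation \eqref{evl-u} follows from $G^{ij}\nabla_i\nabla_ju=1-u\tr G$. Applying the linear operator $A[\,\cdot\,]$ to \eqref{pde} gives \eqref{evl-A}. Finally, \eqref{evl-Psi} follows from $\Psi_t=-\Psi G^{ij}\pt_tA_{ij}$ and \eqref{euler}.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{sec:C01}

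In this section and the next, $C$ and $C_i$ denote positive constants depending only on $n$, $k$, $F$ and $M_0$.

\begin{lem}\label{lem-C01}
The spatial maximum $s_{\max}(t)$ of $s$ is non-increasing, and the spatial minimum $s_{\min}(t)$ is non-decreasing. Moreover, $C^{-1}\le u\le C$ and $|\nabla u|\le C$ on $\SS^n\times[0,T)$.
\end{lem}

\begin{proof}
The monotonicity, and hence the bounds for $u$, follow from \eqref{evl-s} and the maximum principle. At a spatial maximum of $u^2+|\nabla u|^2$ we have $A\nabla u=0$, so $\nabla u=0$. Thus $|\nabla u|\le\max u(\cdot,t)$.
\end{proof}

\section{Curvature estimate}\label{sec:C2}

\begin{prop}\label{prop-upper}
We have $h=\tr A\le C$ on $\SS^n\times[0,T)$.
\end{prop}

\begin{proof}
Choose $\Lambda$, depending only on $F$, such that $-\Lambda B\le\nabla_eB\le\Lambda B$ and $\nabla^2_{e,e}B\ge-\Lambda B$ for all unit tangent vectors $e$. Fix a point and an orthonormal basis there. Apply Lemma \ref{lem-key} along the $n$ geodesics in these directions, writing $A$ and $B$ in parallel frames, and add the results. Using \eqref{comm} and \eqref{euler}, and dropping the term $-h\tr G<0$, we obtain
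\begin{equation}\label{lap}
-\Delta f\le G^{ij}\Delta A_{ij}+n(\Lambda+\Lambda^2)\le G^{ij}\nabla_i\nabla_jh+C_0,
\qquad C_0=n(1+\Lambda+\Lambda^2).
\end{equation}
Now take the trace of \eqref{evl-A}. Since $\nabla\Psi=\Psi\nabla f$ and $\Delta\Psi=\Psi(\Delta f+|\nabla f|^2)$,
\begin{align*}
h_t&=\tr B-\Psi h-\Psi\bigl(2\langle\nabla u,\nabla f\rangle+u|\nabla f|^2\bigr)-u\Psi\Delta f\\
&\le Lh+\tr B+\Psi\Bigl(\frac{|\nabla u|^2}{u}+C_0u-h\Bigr),
\end{align*}
where we completed the square and used \eqref{lap}.

Let $\beta=\max_{\SS^n}(\tr B/F)$. By \eqref{evl-u}, $(\pt_t-L)(\beta u)\ge\tr B-2\beta u\Psi$. Subtracting and using Lemma \ref{lem-C01}, we get
\[
(\pt_t-L)(h-\beta u)\le\Psi\Bigl(\frac{|\nabla u|^2}{u}+(C_0+2\beta)u-h\Bigr)\le\Psi\,(C_1-h).
\]
Fix $t_1<T$. If the maximum of $h-\beta u$ over $\SS^n\times[0,t_1]$ is attained at a positive time, then the left-hand side is nonnegative at that point, and so $h\le C_1$ there. In every case,
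\[
h-\beta u\le\max\bigl\{C_1,\ \max h(\cdot,0)\bigr\}.
\]
Since $u$ is bounded, the proposition follows.
\end{proof}

\begin{corr}\label{cor-C2}
We have $\Psi\le C$ and $C^{-1}g\le A\le Cg$ on $\SS^n\times[0,T)$.
\end{corr}

\begin{proof}
The last term of \eqref{evl-Psi} is nonpositive by Corollary \ref{cor-convex}. The maximum principle gives $\Psi\le\max\Psi(\cdot,0)$. Proposition \ref{prop-upper} gives $A\le Cg$, and hence $\kappa_{\min}\ge C^{-1}$. Since $\kappa_{\max}\kappa_{\min}^{k-1}\le\binom nk\Psi^k$, the largest curvature $\kappa_{\max}$ is bounded too. This is the lower bound for $A$.
\end{proof}

\section{Long time existence and exponential convergence}\label{sec:conv}

\subsection{Long time existence}
To apply (P2), extend $u$ and $F$ to $\R^{n+1}\setminus\{0\}$ with homogeneity one. After a rotation, let $v(y,t)=u((y,1),t)$ and $\varphi(y)=F(y,1)$ for $|y|<1$. In the chart $x=(y,1)/\sqrt{1+|y|^2}$, the forms $A$ and $B$ are $D^2v$ and $D^2\varphi$ divided by $\sqrt{1+|y|^2}$. So \eqref{pde} reads
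\[
v_t=\varphi-v\,\Psi(D^2v,D^2\varphi).
\]
By Lemma \ref{lem-C01} and Corollary \ref{cor-C2}, $v$ lies between positive constants and is uniformly Lipschitz in $(y,t)$, and $D^2v$ stays in a fixed compact set $\mathcal K$ of positive definite matrices.

Let $\widetilde\Psi(\cdot,y)$ be the maximum of the affine functions tangent to $\Psi(\cdot,D^2\varphi(y))$ at points of $\mathcal K$. By convexity, it agrees with $\Psi(\cdot,D^2\varphi(y))$ on $\mathcal K$. The operator $\mathcal H(N,y,t)=\varphi(y)-v(y,t)\widetilde\Psi(N,y)$ satisfies the hypotheses of (P2), and so $u$ has a uniform $C^{2+\alpha,1+\alpha/2}$ bound away from $t=0$. Differentiating the equation and applying the Schauder estimates repeatedly, we bound each derivative of $u$ uniformly on $\SS^n\times[0,T)$.

If $T$ were finite, then $u(\cdot,t)$ would converge smoothly to an admissible function as $t\to T$, and (P1) would extend the solution. Hence $T=\infty$, and \eqref{ode} yields a global smooth solution $X$ of \eqref{flow}.

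Any other smooth solution with the same initial data agrees with $X$. Indeed, if they agree up to some time, then the other solution remains strictly convex and encloses the origin for a little longer. On that interval the two coincide, by uniqueness for \eqref{pde} and \eqref{ode}.

\subsection{Exponential convergence}
By the estimates above, the linear equation \eqref{evl-s} is uniformly parabolic on $\SS^n\times[0,\infty)$, and all derivatives of its coefficients are bounded. Let $\omega=s_{\max}-s_{\min}$. For fixed $t$, the function $s-s_{\min}(t)$ is a nonnegative solution on $[t,t+2]$. The monotonicity in Lemma \ref{lem-C01} and the Harnack inequality give
\[
\omega(t+2)\le s_{\max}(t+1)-s_{\min}(t)
\le C\bigl(s_{\min}(t+2)-s_{\min}(t)\bigr)
\le C\bigl(\omega(t)-\omega(t+2)\bigr),
\]
with $C$ independent of $t$. Thus $\omega(t+2)\le\frac{C}{C+1}\,\omega(t)$, and $\omega(t)=O(e^{-\delta t})$ for some $\delta>0$.

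It follows that $s_{\min}$ and $s_{\max}$ have a common limit $\bar r>0$, and $|s-\bar r|\le\omega$. The function $s-\bar r$ also solves \eqref{evl-s}, so the second estimate in (P3) gives
\[
\|s(\cdot,t)-\bar r\|_{C^m}\le C_me^{-\delta t}\qquad\text{for every }m .
\]
This is \eqref{decay}. Consequently the parametrizations $Y=ux+\nabla u$ of $M_t$ converge exponentially in every $C^m$ norm to the parametrization $\bar r(Fx+\nabla F)$ of $\bar r\Sigma_F$. Theorem \ref{thm-main} is proved. \qed

\begin{rem}
The argument in \cite{WX} also shows that any rate below $\mu=\lambda_1/(n\bar r)$ is allowed. Here $\lambda_1$ is the first positive eigenvalue of $-\mathcal L$, where, with $(B^{ij})=B^{-1}$,
\[
\mathcal Lw=B^{ij}\bigl(F\nabla_i\nabla_jw+2\nabla_iF\nabla_jw\bigr)
=\frac{1}{F\det B}\nabla_i\bigl(F^2\det B\,B^{ij}\nabla_jw\bigr).
\]
The second equality holds because the cofactor matrix of $B$ is divergence free. This refinement, and the rate $\mu$ itself, can be recovered from \eqref{decay} as follows.

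Decrease $\delta$ so that $\mu/\delta$ is not an integer, and put $w=s-\bar r$. By \eqref{decay}, $a^{ij}=B^{ij}/(n\bar r)+O(e^{-\delta t})$. So if $\|w\|_{C^2}=O(e^{-\gamma t})$ with $\gamma$ a positive integer multiple of $\delta$, then
\[
w_t=\frac1{n\bar r}\mathcal Lw+O(e^{-(\gamma+\delta)t}).
\]
The mean of $w$ with respect to the weight $F\det B$ tends to zero, and is therefore $O(e^{-(\gamma+\delta)t})$. By Duhamel's formula, the mean-free part is $O(e^{-\min\{\gamma+\delta,\mu\}t})$ in $L^2$. By (P3), $w$ decays at this last rate in every $C^m$ norm. Starting from $\gamma=\delta$, finitely many steps give \eqref{decay} with $\mu$ in place of $\delta$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{And01} B. Andrews, \emph{Volume-preserving anisotropic mean curvature flow}, Indiana Univ. Math. J. \textbf{50} (2001), 783--827.

\bibitem{ALWX} B. Andrews, Y. Lei, Y. Wei and C. Xiong, \emph{Anisotropic curvature measures and volume preserving flows}, arXiv:2108.02049.

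\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem{FLM} H. Fang, M. Lai and X. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. \textbf{653} (2011), 189--220.

\bibitem{Ger} C. Gerhardt, \emph{Curvature Problems}, International Press, 2006.

\bibitem{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. (2) \textbf{156} (2002), 655--673.

\bibitem{GSS} B. Guan, S. Shi and Z. Sui, \emph{On estimates for fully nonlinear parabolic equations on Riemannian manifolds}, Anal. PDE \textbf{8} (2015), 1145--1164.

\bibitem{GL15} P. Guan and J. Li, \emph{A mean curvature type flow in space forms}, Int. Math. Res. Not. IMRN (2015), 4716--4740.

\bibitem{GL18} P. Guan and J. Li, \emph{A fully-nonlinear flow and quermassintegral inequalities}, Sci. Sin. Math. \textbf{48} (2018), 147--156.

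\bibitem{Kry} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MS} Z. Mariet and S. Sra, \emph{Elementary symmetric polynomials for optimal experimental design}, arXiv:1705.09677.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Wang} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\bibitem{WX1} Y. Wei and C. Xiong, \emph{A volume-preserving anisotropic mean curvature type flow}, Indiana Univ. Math. J. \textbf{70} (2021), 881--905.

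\bibitem{WX} Y. Wei and C. Xiong, \emph{A fully nonlinear locally constrained anisotropic curvature flow}, arXiv:2103.16088.

\bibitem{Xia13} C. Xia, \emph{On an anisotropic Minkowski problem}, Indiana Univ. Math. J. \textbf{62} (2013), 1399--1430.

\end{thebibliography}

\end{document}
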